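\documentclass[twoside,11pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Ba}{\mathbf{Bad}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\nz}[1]{\|#1\|_{\ZZ}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\by}{\mathbf{y}}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{coro}[theo]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}

\numberwithin{equation}{section}

\begin{document}
\title{Badly approximable affine forms and Dirichlet's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tseng's theorem that, for each real $\theta$, the
numbers $x$ with $\inf_{p,q \in \ZZ,\, q \neq 0} |q|\,|\theta q - x - p| > 0$
form a $1/8$-winning set. The proof needs only the pigeonhole principle and
the triangle inequality.
\end{abstract}

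\maketitle

\section{Introduction}\label{secIntro}

Write $\|\cdot\|$ for the sup norm and $\nz{\cdot}$ for the distance, in that
norm, to the nearest integer vector. Given a real $m \times n$ matrix $A$, put
\[
\Ba_A(m,n) := \Big\{ \bb \in \RR^m \ \Big|\
\inf_{\bq \in \ZZ^n \setminus \{\mathbf 0\}}
\|\bq\|^{n/m}\, \nz{A\bq - \bb} > 0 \Big\}.
\]
These are the vectors $\bb$ for which the system of affine forms $A\bq - \bb$
is \textbf{badly approximable}.

Following work of D.~Kleinbock~\cite{Kl} on pairs $(A,\bb)$, Y.~Bugeaud,
S.~Harrap, S.~Kristensen, and S.~Velani~\cite{BHKV} proved that $\Ba_A(m,n)$
always has Hausdorff dimension $m$. J.~Tseng~\cite{Ts} then proved that
$\Ba_\theta(1,1)$ is winning, by an induction with several cases that matches
the scales of the game to those of the continued fraction of $\theta$. His
theorem was extended to all $m$ and $n$ by M.~Einsiedler and Tseng~\cite{ET},
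who used the space of lattices, and by N.~Moshchevitin~\cite{Mo}. For badly
approximable $A$, there is also a direct argument in~\cite[Appendix~A]{BSV}.

The simplest earlier proof known to us that covers every $\theta$ is that
of~\cite{Mo}, with its variants in~\cite{BFK} and~\cite{BFS}. It follows a
method of Khintchine and Cassels (\cite{Ca}, Chapter~V, Theorem~X) and has
three parts. First, one extracts a lacunary sequence $(t_i)$ from the best
approximations to $\theta$. Second, one proves that
$\{x \mid \inf_i \nz{t_i x} > 0\}$ is winning. Third, a transference inequality
places this set inside $\Ba_\theta(1,1)$. Most of the work is in the second
part. Many $t_i$ may belong to a single round of the game, so the rounds are
grouped into blocks, the dangerous points of each block are counted, and a
fixed proportion of them is discarded repeatedly until none is left.

The proof in this note keeps the transference inequality and does without the
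other two parts. In each round it suffices to avoid \emph{one} point, a
fraction whose denominator is the best one for $\theta$ at the current scale.
There are no continued fractions, lacunary sequences, or blocks of rounds. No
general property of winning sets is used, and rational $\theta$ and negative
$q$ need no separate treatment.

Two further ideas have precedents. Attending to a single best object at a time
is close in spirit to~\cite{ET}, where the player avoids the cosets of the
rational hyperplane that will stay small the longest. Minimizing at a geometric
sequence of scales, and then using the first scale that is good enough for a
given $q$, appears in the work of Harrap and Moshchevitin~\cite{HM}, who assume
that the matrix is badly approximable and appeal to the lacunary theorem
of~\cite{Mo}. Our observation is that, if the scales are those of the game
itself, then minimality alone supplies the required
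estimates~\eqref{eqnScale}, for every $\theta$.

\subsection{Statement of results}
We prove the following. The case $\alpha = 1/8$ is the main theorem
of~\cite{Ts}, and the range $\alpha < 1/2$ is due to Moshchevitin~\cite{Mo}.

\begin{theo}\label{thmMain}
Let $\theta \in \RR$ and $0 < \alpha < 1/2$. Then $\Ba_\theta(1,1)$ is
$\alpha$-winning. In particular, it is $1/8$-winning.
\end{theo}

\noindent The proof occupies Section~\ref{secProof}. The $\alpha$-winning
subsets of $\RR$ have Hausdorff dimension one, and their class is closed under
invertible affine maps and countable intersections~\cite{Sch}. So, as
in~\cite{Ts}, we obtain

\begin{coro}
If $\theta_1, \theta_2, \ldots$ are real numbers and $f_1, f_2, \ldots$ are
invertible affine maps of $\RR$, then
$\bigcap_{i,j} f_i(\Ba_{\theta_j}(1,1))$ is $\alpha$-winning for all
$0 < \alpha < 1/2$ and has Hausdorff dimension one.
\end{coro}

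\subsection{Background on winning sets and Dirichlet's theorem}
Fix $\alpha, \beta \in (0,1)$. In W.~Schmidt's $(\alpha,\beta)$-game~\cite{Sch}
on $\RR$, Black and White take turns picking compact intervals
$B_1 \supset W_1 \supset B_2 \supset W_2 \supset \cdots$ of positive length,
subject to $|W_k| = \alpha |B_k|$ and $|B_{k+1}| = \beta |W_k|$. The point
common to all of these intervals is the \textbf{outcome}. A set is
\textbf{$\alpha$-winning} if, for each $\beta$, White has a strategy that
forces the outcome into the set.

Dirichlet's theorem says that, for $\theta \in \RR$ and $0 < \ell \leq 1$,
some integer $r \in [1, 1/\ell]$ satisfies $\nz{\theta r} < \ell$. Indeed, with
$N = \lfloor 1/\ell \rfloor$, two of the $N+1$ points
$0, \theta, \ldots, N\theta$ of the circle $\RR/\ZZ$ are at distance at most
$1/(N+1) < \ell$.

\subsection{The setup}
Fix $\theta \in \RR$. For $0 < \ell \leq 1$, let $r(\ell)$ be the integer
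$r \in [1, 1/\ell]$ that minimizes $\nz{\theta r}$ (the least one, if there is
a tie). By Dirichlet's theorem,
\begin{equation}\label{eqnDirichlet}
\nz{\theta\, r(\ell)} < \ell.
\end{equation}
For $x \in \RR$, $r \in \NN$, and $q \in \ZZ$, the identity
$rx = q(\theta r) - r(\theta q - x)$ and the triangle inequality give the
classical transference inequality
\begin{equation}\label{eqnTransfer}
\nz{rx} \leq |q|\, \nz{\theta r} + r\, \nz{\theta q - x}.
\end{equation}

\section{A proof of Theorem~\ref{thmMain}}\label{secProof}

Fix $\beta \in (0,1)$. White moves arbitrarily until Black's interval has
length at most $1$, and we renumber so that this interval is $B_1$. Put
$\ell_0 := 1$ and
\[
\ell_k := |B_k|, \quad r_k := r(\ell_k) \quad (k \geq 1), \qquad
\delta := \frac{1-2\alpha}{8} \min(\ell_1, \alpha\beta).
\]

\subsection{White's strategy}\label{subsecStrategy}
The points of $\frac{1}{r_k}\ZZ$ are at least $\ell_k$ apart, so at most one of
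them is interior to $B_k$. Hence one of the two halves of $B_k$ has none of
them in its interior. \emph{White places $W_k$ in the middle of that half.}

The distance from $W_k$ to $\frac{1}{r_k}\ZZ$ is then at least
$(1-2\alpha)\ell_k/4$. This is at least $2\delta\ell_{k-1}$, because
$\ell_k/\ell_{k-1}$ equals $\ell_1$ or $\alpha\beta$. So the outcome $x$
satisfies
\begin{equation}\label{eqnAvoid}
\frac{\nz{r_k x}}{r_k} \geq 2\delta\ell_{k-1} \qquad \text{for all } k \geq 1.
\end{equation}

\subsection{The outcome lies in $\Ba_\theta(1,1)$}\label{subsecOutcome}
Let $q$ be a nonzero integer, and take the \emph{least} $k \geq 1$ such that
$|q|\,\nz{\theta r_k} \leq \delta$. It exists by~\eqref{eqnDirichlet}, since
$\ell_k \to 0$. We claim that
\begin{equation}\label{eqnScale}
\frac{1}{r_k} \leq \ell_{k-1} \qquad \text{and} \qquad
\frac{\delta}{|q|} < \ell_{k-1}.
\end{equation}
For $k = 1$, both hold because $\ell_0 = 1$. For $k > 1$, the choice of $k$
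and~\eqref{eqnDirichlet} give
\[
\nz{\theta r_k} \leq \frac{\delta}{|q|} < \nz{\theta r_{k-1}} < \ell_{k-1},
\]
which contains the second inequality. It also shows that $r_k$ does strictly
better than the minimizer $r_{k-1}$. So $r_k$ lies outside
$[1, 1/\ell_{k-1}]$, which gives the first.

Now~\eqref{eqnTransfer}, \eqref{eqnAvoid}, and~\eqref{eqnScale} yield
\[
\nz{\theta q - x}
\ \geq\ \frac{\nz{r_k x} - |q|\,\nz{\theta r_k}}{r_k}
\ \geq\ 2\delta\ell_{k-1} - \frac{\delta}{r_k}
\ \geq\ \delta\ell_{k-1}
\ >\ \frac{\delta^2}{|q|}.
\]
As $\delta$ does not depend on $q$, we have $x \in \Ba_\theta(1,1)$. \qed

\bigskip

The same argument recovers two known extensions of the theorem.

\begin{rema}
The set $\Ba_\theta(1,1)$ is also $1/2$-winning. Here White spends two rounds
on each denominator. With $|B_1| \leq 1$ as before, put $\ell_0 := 1$,
$\ell_k := |B_{2k-1}|$, and $r_k := r(\ell_k)$. White takes for $W_{2k-1}$ a
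half of $B_{2k-1}$ whose interior misses $\frac{1}{r_k}\ZZ$, and for $W_{2k}$
the middle half of $B_{2k}$. Then $W_{2k}$ is at distance at least
$\beta\ell_k/8$ from $\frac{1}{r_k}\ZZ$. Thus~\eqref{eqnAvoid} holds with
$\delta = \frac{\beta}{16}\min(\ell_1, \beta^2/4)$, and
Subsection~\ref{subsecOutcome} applies unchanged.
\end{rema}

\begin{rema}
For every $A$ and $0 < \alpha < 1/2$, the set $\Ba_A(m,n)$ is $\alpha$-winning
in the game played with Euclidean balls in $\RR^m$. To see this, let
$\ell_k \leq 1$ be the diameter of $B_k$, and define $\ell_0$ and $\delta$ as
at the start of this section. Let $\by_k$ minimize $\nz{A^T\by}$ over the
nonzero $\by \in \ZZ^m$ of Euclidean length $|\by| \leq 1/\ell_k$.

Dirichlet's theorem for linear forms (\cite{Ca}, Chapter~I) provides, for each
real $Q > 1$, a nonzero $\by \in \ZZ^m$ with $\|\by\| \leq Q$ and
$\nz{A^T\by} \leq Q^{-m/n}$. Hence
$\nz{A^T\by_k} \leq (\sqrt m\,\ell_k)^{m/n}$, a bound that is trivial when
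$\sqrt m\,\ell_k \geq 1$. White picks the center of $W_k$ by applying the rule
of Subsection~\ref{subsecStrategy} to the diameter of $B_k$ parallel to
$\by_k$, with the hyperplanes $\by_k \cdot \bb \in \ZZ$ in place of
$\frac{1}{r_k}\ZZ$. These are $1/|\by_k| \geq \ell_k$ apart, so the outcome
$\bb$ satisfies, for all $k \geq 1$ and $\bq \in \ZZ^n$,
\[
2\delta\ell_{k-1}|\by_k| \leq \nz{\by_k \cdot \bb}
\leq n\|\bq\|\,\nz{A^T\by_k} + \sqrt m\,|\by_k|\,\nz{A\bq - \bb}.
\]
Given $\bq \neq \mathbf 0$, take the least $k$ with
$n\|\bq\|\,\nz{A^T\by_k} \leq \delta$. The proof of~\eqref{eqnScale} gives
$1/|\by_k| \leq \ell_{k-1}$ and
$\delta/(n\|\bq\|) < (\sqrt m\,\ell_{k-1})^{m/n}$. Therefore
\[
\nz{A\bq - \bb} \geq \frac{\delta\ell_{k-1}}{\sqrt m}
> \frac{\delta}{m}\Big(\frac{\delta}{n\|\bq\|}\Big)^{n/m}.
\]
\end{rema}

\end{document}
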